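\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{convention}{Convention}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cS}{{\cal S}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Non-radiative solutions of $3\rm d$ critical wave equations that are not solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A solution of a nonlinear wave equation is called {\it non-radiative} if its energy in the region $|x|>|t|$ tends to zero as $t\to\pm\infty$. By a theorem of Duyckaerts, Kenig and Merle, the radial non-radiative solutions of $u_{tt}-\Delta u=u^5$ in $\R^3$ are stationary. Without symmetry, the natural expectation is that such solutions are solitary waves. We prove that this fails for a generic energy-critical nonlinearity: for an open dense set of functions $k$ vanishing at $\pm\infty$, the equation $u_{tt}-\Delta u=(1+k(\log|u|))u^5$ has a non-radiative solution that is not a solitary wave. In particular, $k$ can be arbitrarily small, together with any given number of derivatives. The case $k=0$ itself is not decided. We also show that the radial rigidity theorem of Jia, Liu and Xu for the defocusing equation with a potential is false for non-radial data.
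\end{abstract}
\setcounter{section}{-1}

\section{Introduction}
\subsection{Dynamical system}
We consider the equation
\begin{equation}\label{nlw}
\Box u:=u_{tt}-\Delta u=f_k(u),\qquad f_k(u):=\bigl(1+k(\log|u|)\bigr)u^5 ,
\end{equation}
for a real function $u(x,t)$, $x\in\R^3$. Here $k$ belongs to the Banach space $\cK^N$, $N\ge1$, of $C^N$-functions on $\R$ that tend to zero at $\pm\infty$ together with their derivatives of order $\le N$. The norm is $\|k\|_N:=\max_{j\le N}\sup|k^{(j)}|$. Each equation (\ref{nlw}) is Hamiltonian, Poincar\'e invariant and of energy-critical growth, and $k=0$ gives the focusing quintic equation. The dilation $u\mapsto\lambda^{1/2}u(\lambda x,\lambda t)$ replaces $k$ by a translate, so $\|k\|_N$ is a scale invariant distance from the pure power.

Put $\Gamma_R:=\{(x,t)\,|\,|x|>R+|t|\}$ and $\Gamma:=\Gamma_0$. A {\it wave} in $\Gamma_R$ is the restriction to $\Gamma_R$ of a function $u$ such that $(u,u_t)\in C(\R;\dot H^1\times L_2)$ and $\Box u\in L_1(\R;L_2)$.

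\begin{convention}
Unless another region is indicated, equations are considered in $\Gamma$, and solutions are waves in $\Gamma$. We write $x=r\omega$, $r=|x|$.
\end{convention}

By finite speed of propagation, what happens inside the light cone has no effect on such a solution.

\subsection{Non-radiative solutions}
A wave is {\it non-radiative in} $\Gamma_R$ if
\begin{equation}\label{nr}
\lim_{t\to\pm\infty}\int_{|x|>R+|t|}|\nabla_{x,t}u|^2\,dx=0 .
\end{equation}
For $R=0$ we say simply {\it non-radiative}. Examples are the {\it solitary waves} $u=U(x-ct)$, $|c|<1$, i.e., the finite energy steady states and their Lorentz transforms. The rigidity problem asks whether there are others. It matters because non-radiative solutions are the obstruction in the channel of energy approach to soliton resolution.

For radial solutions with $k=0$ there are no others (Duyckaerts, Kenig and Merle \cite{DKM13}). Jia, Liu and Xu \cite{JLX} proved the corresponding radial theorem for the defocusing quintic equation with a potential. Without symmetry, rigidity is known for $k=0$ near the ground state and its Lorentz transforms \cite{DKM20}. In the opposite direction, Collot, Duyckaerts, Kenig and Merle \cite{CDKM} and C\^ote and Laurent \cite{CL2} constructed small non-stationary solutions satisfying (\ref{nr}) with $R>0$. These are perturbations of free waves with the same property. For $R=0$ there are no such free waves, and the possibility of reaching $R=0$ is pointed out as an issue in \cite{CL2}. The recent non-radial counterexample to fixed-profile soliton resolution \cite{CHS} concerns a different question, the behavior as $t\to+\infty$.

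\subsection{Results}
We prove two theorems.
\begin{itemize}
\item {\it For an open dense set of $k\in\cK^N$, the equation (\ref{nlw}) has a non-radiative solution that is not a solitary wave} (Theorem \ref{main}). Thus rigidity fails generically, and it fails arbitrarily close to the pure power. We neither prove nor disprove it for $k=0$.

The solutions branch off a radial steady state whose linearized operator has a zero mode of angular momentum 2 (section 2). Such a state can be created by an arbitrarily small change of any nonlinearity of our class (section 3).

\item {\it The defocusing quintic equation with a suitable smooth, compactly supported, radial potential has a non-stationary non-radiative solution} (Theorem \ref{defoc}). Hence radial symmetry of the data cannot be omitted in the rigidity theorem of \cite{JLX}. This simpler result is obtained in section 1, along with the linear theory.
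\end{itemize}

\section{Non-radiative waves and zero modes}
\subsection{Free waves}
Let $\cF$ and $\cS$ be the spaces of functions on $\Gamma$ whose extensions by zero belong to $L_1(\R;L_2)$ and $L_5(\R;L_{10})$ respectively. By the Strichartz estimate, every wave belongs to $\cS$. By H\"older's inequality, a product of five elements of $\cS$ belongs to $\cF$. Note that $(1+r)^{-1}\in\cS$.

We use the translation representation (\cite{LP,F}; see also \cite{CL1}). The formula
\begin{equation}\label{plane}
h(x,t)=\frac1{2\pi}\int_{S^2}G(x\cdot\theta-t,\theta)\,d\theta
\end{equation}
defines an isomorphism from $L_2(\R\times S^2)$ onto the space of finite energy solutions of $\Box h=0$ in $\R^{3+1}$, and
\begin{equation}\label{ext}
\lim_{t\to\pm\infty}\int_{|x|>R+|t|}|\nabla_{x,t}h|^2dx=2\int_{\pm s>R}\int_{S^2}|G(s,\theta)|^2\,d\theta\,ds .
\end{equation}

Let $F\in\cF$. The solution of $\Box h=F$ with zero Cauchy data approaches, as $t\to\pm\infty$, free waves with some profiles $G_\pm$. Subtract the free wave whose profile is $G_+$ for $s>0$ and $G_-$ for $s<0$. We get a non-radiative solution of $\Box h=F$, which we denote by $\cG F$. It is unique by (\ref{ext}). Its energy norm and its norm in $\cS$ are at most $C\|F\|_\cF$. This is the case $R=0$ of an operator used in \cite{CL2}. By uniqueness, $\cG$ commutes with $O(3)$ and with time reversal.

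\subsection{Radial potential}
Let $V$ be a smooth real radial function on $\R^3$ with $V=O(r^{-4})$, and put
$$T:=I-V\cG:\ \cF\to\cF .$$
The operator $V\cG$ is compact. Indeed, the norm of $V1_{\{r>\rho\}}$ in $L_{5/4}L_{5/2}(\Gamma)$ tends to zero as $\rho\to\infty$, and Rellich's theorem applies on the bounded set $\Gamma\cap\{r<\rho\}$. Consequently $T$ is Fredholm of index zero on every closed subspace invariant under $V\cG$. Moreover, $TF'=F$ holds if and only if $h=\cG F'$ solves
\begin{equation}\label{lin}
\Box h-Vh=F .
\end{equation}

Let $Y$ be a real spherical harmonic of degree $l$. The functions $a(r,t)Y(\omega)$ form the {\it sector} of $Y$. The projection onto a sector commutes with $\cG$ and $T$. The operator $L:=-\Delta-V$ acts there as
$$L_l=-\partial_r^2-\frac2r\,\partial_r+\frac{l(l+1)}{r^2}-V .$$
We call $l$ {\it exceptional} if $L_l\varphi=0$ has a nonzero solution (a {\it zero mode}) that is bounded at $0$ and tends to zero at infinity. Such a $\varphi$ is unique up to a factor, and $\varphi=O(r^{-l-1})$. We write $a\perp\varphi$ if $\int_0^\infty a\varphi\,r^2dr=0$.

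At each end of $(0,\infty)$, the equation $L_le=0$ has a fundamental system behaving like $r^l$, $r^{-l-1}$. Let $a$ be continuous on $(0,\infty)$ with $a=O(r^{-\gamma-2})$ at infinity, where $0<\gamma\ne l+1$. Variation of constants and Green's formula give two facts.
\begin{enumerate}
\item[(a)] The equation $L_le=a$ has a solution with $|e|+r|e'|=O(r^{-\gamma})$ at infinity.
\item[(b)] Suppose $a$ is also bounded near $0$. Then any solution either is bounded near $0$ together with its derivative, or is asymptotic there to $cr^{-l-1}$, $c\neq0$. A bounded solution with $|e|+r|e'|=O(r^{-\gamma}+r^{-l-1})$ exists if and only if $l$ is not exceptional or $a\perp\varphi$.
\end{enumerate}

For $V=0$, polynomial dependence on $t$ as in the next lemma is known from \cite{KLLS,CL1}, and the linearization at the ground state is treated in \cite{DKM20}. For compactly supported potentials, square summable solutions of $L^mh=0$ away from the vertex, such as the coefficients below with $F=0$, appear in \cite{BV} as states that incoming waves cannot reach.

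\begin{lemma}\label{sector}
Let $F=\sum_{j=0}^lt^ja_j(r)Y$, where the $a_j$ are bounded, continuous and $O(r^{-l-4})$. Consider non-radiative solutions $h$ of (\ref{lin}) in the sector of $Y$.
\begin{enumerate}
\item[(i)] Let $F=0$. If $l$ is not exceptional, then $h=0$. If $l\ge1$ is exceptional, the solutions are $(c_0+c_1t)\varphi Y$.
\item[(ii)] If $l\ge1$ is exceptional, a solution exists if and only if $a_l\perp\varphi$ and $a_{l-1}\perp\varphi$.
\end{enumerate}
\end{lemma}
{\bf Proof}

\noindent{\it Step 1: far from the vertex.} A function $\sum_{j=0}^lt^jh_j(r)Y$ satisfies (\ref{lin}) for $r>0$ if and only if
\begin{equation}\label{chain}
L_lh_j=a_j-(j+2)(j+1)h_{j+2},\qquad h_{l+1}=h_{l+2}=0 .
\end{equation}
Using (a) for $j=l,\dots,0$, we solve this system with $|h_j|+r|h_j'|=O(r^{-j-1})$ at infinity. At each step we may add a multiple of the decaying solution of $L_le=0$. These {\it polynomial solutions} form an affine space of dimension $l+1$. In $\Gamma_\rho$, $\rho>0$, they are $O(r^{-1})$ and their first derivatives are $O(r^{-2})$. So they are non-radiative waves in every such $\Gamma_\rho$, and also in $\Gamma$ if all $h_j$ are bounded.

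If a free wave in our sector is non-radiative in $\Gamma_R$, then its profile is $G(s)Y$ with ${\rm supp}\,G\subset[-R,R]$. By (\ref{plane}) and the Funk--Hecke formula, in $\Gamma_R$ the wave equals
$$\frac{Y(\omega)}r\int G(s)P_l\Bigl(\frac{s+t}r\Bigr)ds ,$$
where $P_l$ is the Legendre polynomial. It depends only on the first $l+1$ moments of $G$.

If $h$ is a non-radiative solution of $\Box h=Vh$ in $\Gamma_R$, then $h-\cG(1_{\Gamma_R}Vh)$ coincides in $\Gamma_R$ with such a free wave. For large $R$ this correspondence is injective, since $V$ is small in $L_{5/4}L_{5/2}(\Gamma_R)$. Hence these $h$ form a space of dimension at most $l+1$. It follows that every non-radiative solution of (\ref{lin}) agrees with a polynomial solution in some $\Gamma_R$.
\smallskip

\noindent{\it Step 2: continuation to the vertex.} We follow an argument of \cite{DKM13}. Write the difference of the two solutions as $r^{-1}\xi(r,t)Y$, so that
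$$\xi_{tt}-\xi_{rr}+P\xi=0,\qquad P=l(l+1)r^{-2}-V .$$
Let $R$ be the least number such that $\xi=0$ in $\Gamma_R$, and suppose $R>0$. For $R/2<\rho<R$ put $I_t=(\rho+|t|,R+|t|)$ and $n(t)=\|(\xi_t,\xi_r)\|_{L_2(I_t)}$. Since $\xi$ vanishes at the right end of $I_t$,
$$\|P\xi\|_{L_2(I_t)}\le C(R-\rho)(1+|t|)^{-2}n(t),$$
with $C$ independent of $\rho$. For $\rho$ close to $R$, the energy inequality then gives $n(t)\le2n(0)$. Also $n(t)\to0$ as $t\to\pm\infty$, by (\ref{nr}). Integrate the equations $(\partial_t\pm\partial_r)(\xi_t\mp\xi_r)=-P\xi$ along the characteristics from $t=0$ to $t=\pm\infty$. We obtain $n(0)\le C(R-\rho)n(0)$. Thus $n\equiv0$ for $\rho$ close to $R$, contrary to the choice of $R$. So $h$ is a polynomial solution in all of $\Gamma$.
\smallskip

\noindent{\it Step 3: behavior at the vertex.} For $\rho<r<2\rho$ we have
$$h_jY=\rho^{-j-1}\int_{-\rho}^{\rho}p_j(t/\rho)\,h\,dt$$
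with fixed polynomials $p_j$. As $h\in\cS$, the norm of $h_jY$ in $L_{10}(\rho<|x|<2\rho)$ is $O(\rho^{-j-1/5})$. The norm of $r^{-l-1}Y$ there is $c\rho^{-l-7/10}$, which is larger as $\rho\to0$. Applying (b) for $j=l,\dots,0$, we see that all $h_j$ are bounded. The non-radiative solutions are therefore exactly the polynomial solutions with bounded coefficients.

Let $F=0$ and let $h_m$ be the top nonzero coefficient. It is a zero mode. If $m\ge2$, the equation (\ref{chain}) for $h_{m-2}$ requires $\varphi\perp\varphi$, which is impossible. This proves (i).

The conditions in (ii) are necessary and sufficient for finding bounded $h_l$ and $h_{l-1}$. For $j\le l-2$, the right hand side of (\ref{chain}) can be made orthogonal to $\varphi$ by adding a multiple of $\varphi$ to $h_{j+2}$. This proves (ii). \ $\square$

\subsection{Defocusing equation}
\begin{theorem}\label{defoc}
Let $V_0\in C_0^\infty(\R^3)$ be radial, nonnegative and not identically zero. There is a $g>0$ such that the equation
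$$u_{tt}-\Delta u-gV_0u+u^5=0$$
has a non-stationary non-radiative solution.
\end{theorem}
{\bf Proof}\ \ Let $g_0$ be the minimum of $\int|\nabla\Phi|^2\big/\int V_0\Phi^2$ over $\Phi=\varphi(r)\omega_3\in\dot H^1$. It is attained, since the denominator is weakly continuous. Let $\Phi$ be a minimizer and put $V=g_0V_0$. Then $l=1$ is exceptional. No $l\ge2$ is exceptional, because the quadratic form of $L_l$ is strictly larger than the nonnegative form of $L_1$.

Restrict $T$ to the functions that are odd in $t$, odd in $x$, and invariant under rotations about the $x_3$-axis. Only odd $l$ occur. By Lemma \ref{sector}, the kernel is spanned by $tV\Phi$. Hence the range is the kernel of a single functional $\ell$, and $\ell(tV_0\Phi)\ne0$ by part (ii). Let $T^\dagger$ be a bounded operator such that $TT^\dagger$ is a projection onto the range.

Put $g=g_0+\mu$ and $u=\eps t\Phi+\cG F$, where $|\mu|\le\eps$. The equation becomes $TF=\mu V_0u-u^5$. For small $\eps$, the contraction principle gives a solution $F=O(\eps^2)$ of $F=T^\dagger(\mu V_0u-u^5)$, continuous in $\mu$. It solves the original equation when
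$$\ell(\mu V_0u-u^5)=\eps\mu\,\ell(tV_0\Phi)+O(\eps^3)$$
vanishes. This quantity has opposite signs at $\mu=\pm\eps$, so it has a zero. Finally, $u_t(\cdot,0)=\eps\Phi+O(\eps^2)\neq0$ in $L_2$. \ $\square$

\section{Non-radiative solutions and degenerate steady states}
\subsection{Theorem \ref{main}}
\begin{theorem}\label{main}
For every $N\ge1$ there is an open dense set of $k\in\cK^N$ for which (\ref{nlw}) has a non-radiative solution that is not a solitary wave.
\end{theorem}

For (\ref{nlw}), the zero modes with $l=1$ come from translations, and the waves $t\Phi$ are tangent to the family of solitary waves. We use $l=2$ instead.

Let $k\in C_0^\infty(\R)$ and $f=f_k$. From now on, a {\it steady state} is a smooth radial solution of $-\Delta Q=f(Q)$ in $\R^3$ with $|Q|+r|Q'|=O(r^{-1})$. With it we associate the potential $V=f'(Q)$. We call the pair $(k,Q)$ {\it admissible} if
\begin{enumerate}
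\item[(A)] $l=2$ is exceptional, and no other even $l\ge0$ is;
\item[(B)] the zero mode $\varphi$ of $L_2$ satisfies $\int_0^\infty f''(Q)\varphi^3r^2dr\ne0$;
\item[(C)] $Q(0)>|Q(r)|$ for all $r>0$, and $Q''(0)<0$.
\end{enumerate}
In this section we produce non-radiative solutions near an admissible pair. The proof of Theorem \ref{main} is completed in section 3.3, where admissible $k$ are shown to be dense.

\subsection{Perturbation near the origin}
Let $Q$ satisfy (C). Choose $r_0>0$ such that $Q'<0$ on $(0,r_0]$ and $|Q(r)|\le Q(r_0)$ for $r\ge r_0$. Take $\zeta\in C_0^\infty(0,r_0)$. For small $\mu$, the function $Q_\mu:=Q+\mu\zeta$ also has negative derivative on $(0,r_0]$. Define an odd function $f^\mu$ by
$$f^\mu(Q_\mu(r)):=-\Delta Q_\mu(r),\qquad0<r<r_0,$$
and by $f^\mu=f$ at the remaining positive values. Then $f^\mu=f_{k_\mu}$, where $k_\mu$ depends smoothly on $\mu$ and is supported in a fixed compact set. The function $Q_\mu$ is a steady state for $k_\mu$. Its potential $V_\mu$ differs from $V$ only on ${\rm supp}\,\zeta$. Put $\dot V:=\partial_\mu V_\mu|_{\mu=0}$.

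\begin{lemma}\label{core}
Let $e_l$ be a nonzero solution of $L_le_l=0$ that is bounded at $0$. The two linear functionals
$$\zeta\mapsto\int_0^\infty\dot V e_l^2\,r^2dr,\qquad l=0,2,$$
are linearly independent.
\end{lemma}
{\bf Proof}\ \ Differentiating the equation for $Q_\mu$ in $r$ and then in $\mu$, we get $\dot VQ'=L_1\zeta'$. Hence
$$\int\dot Ve_l^2r^2dr=-\int\zeta\,\Bigl(r^2L_1\frac{e_l^2}{Q'}\Bigr)'dr .$$
Near $0$, the quotient $e_l^2/Q'$ is $r^{2l-1}$ times a smooth nonvanishing function. The leading term of $L_1r^a$ is $(2-a(a+1))r^{a-2}$. So the density multiplying $\zeta$ is asymptotic to $c_0r^{-2}$ for $l=0$ and to $c_2r^2$ for $l=2$, with $c_0c_2\ne0$. \ $\square$

\subsection{Two obstructions}
Let $(k,Q)$ be admissible. Denote by $\cF_*\subset\cF$ the subspace of functions invariant under the three transformations
\begin{equation}\label{sym}
x_1\leftrightarrow x_2,\qquad x_3\mapsto-x_3,\qquad(x_1,t)\mapsto(-x_1,-t).
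\end{equation}
These generate a finite group containing $x\mapsto-x$, so only even $l$ occur. In degree 2, only the harmonics
$$Y_0=c\,(3\omega_3^2-1),\qquad Y_1=c'\,\omega_1\omega_2$$
occur, with coefficients that are even and odd in $t$ respectively. We normalize $Y_0,Y_1$ in $L_2(S^2)$, with $c,c'>0$, and choose $\varphi$ so that $\Phi_j:=\varphi Y_j$ have norm one in $L_2(\R^3)$. The mean values of $3\omega_3^2-1$ with the weights $Y_0^2$ and $Y_1^2$ are $4/7$ and $-4/7$. By (B),
\begin{equation}\label{alpha}
\alpha:=\int f''(Q)\Phi_0^3\,dx=-\int f''(Q)\Phi_0\Phi_1^2\,dx\ \ne\ 0 .
\end{equation}

\begin{lemma}\label{obstr}
There are continuous linear functionals $\ell_1,\ell_2$ on $\cF_*$ with $T\cF_*={\rm Ker}\,\ell_1\cap{\rm Ker}\,\ell_2$ and the following property. Let $F=A_0+tA_1+t^2A_2\in\cF_*$, where the $A_j(x)$ are continuous, are $O(r^{-6})$, and contain finitely many spherical harmonics. Then
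\begin{equation}\label{ell}
\ell_1(F)=\int A_1\Phi_1\,dx,\qquad\ell_2(F)=\int A_2\Phi_0\,dx .
\end{equation}
\end{lemma}
{\bf Proof}\ \ By (A) and Lemma \ref{sector}(i), the kernel of $T$ in $\cF_*$ is spanned by $V\Phi_0$ and $tV\Phi_1$. So the range has codimension two. Take a radial $\chi\in C_0^\infty(\R^3)$ with $\int\chi\Phi_j^2=1$. By Lemma \ref{sector}(ii), the functions $F_1=t\chi\Phi_1$ and $F_2=t^2\chi\Phi_0$ span a complement to the range. Let $\ell_1,\ell_2$ be the corresponding coordinates.

On the part of $\cF_*$ of a fixed degree $l\ne2$, the operator $T$ is injective and hence surjective. Subtract $F_1\int A_1\Phi_1+F_2\int A_2\Phi_0$ from the degree 2 part of $F$. What remains lies in $T\cF$ by Lemma \ref{sector}(ii), and averaging over the group shows that it lies in $T\cF_*$. This gives (\ref{ell}). \ $\square$
\smallskip

Note that the time independent term $A_0$ does not enter (\ref{ell}).

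\subsection{Branching}
By Lemma \ref{core}, we can fix $\zeta$ so that $\int\dot V\Phi_j^2\,dx=1$, $j=0,1$.

\begin{lemma}\label{branch}
Let $\eps>0$ be small enough and $\mu=\eps^2$. For every $\tilde k\in\cK^1$ with $\|\tilde k-k_\mu\|_1<\eps^7$, the equation $\Box u=f_{\tilde k}(u)$ has a non-radiative solution that is not a solitary wave.
\end{lemma}
{\bf Proof}\ \ Write $\tilde f=f_{\tilde k}$. Below, $(y,b)$ ranges over a fixed compact subset of $\R^2$. All estimates are uniform in $(y,b)$ and $\tilde k$.
\smallskip

\noindent{\it Step 1: approximate solution.} Put
$$A:=y\dot V\Phi_0+\tfrac12y^2f''(Q)\Phi_0^2,\qquad\kappa:=\int A\Phi_0\,dx=y+\tfrac12\alpha y^2 .$$
The function $A-\kappa\Phi_0$ contains only zonal harmonics of degrees $0,2,4$. It is $O(r^{-3})$ and is orthogonal to $\Phi_0$. By (A) and (b), the equation $LZ=A-\kappa\Phi_0$ has a bounded solution with the same harmonics and with $|Z|+r|\nabla Z|=O(r^{-1})$. It is smooth by elliptic regularity, and we take it polynomial in $y$. Set
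$$h:=\eps^2y\Phi_0+\eps^3b\,t\Phi_1+\eps^4\bigl(Z+\tfrac12\kappa t^2\Phi_0\bigr),\qquad U:=Q_\mu+h .$$
Then $U$ is a non-radiative wave with the symmetries (\ref{sym}), and $\Box h-Vh=\eps^4A$. Each coefficient of $h$ as a polynomial in $\eps$ is $O((1+r)^{-1})$ in $\Gamma$. Hence the discrepancy ${\cal R}:=\tilde f(U)-\Box U$ equals
$$f^\mu(Q_\mu+h)-f^\mu(Q_\mu)-Vh-\eps^4A+O\bigl(\eps^7(1+r)^{-5}\bigr).$$
We expand by Taylor's formula, using $|\partial_\mu^i\partial_u^jf^\mu(u)|\le C|u|^{5-j}$ for $j\le5$. The terms of order $\eps^4$ cancel. With $D:=\dot V+yf''(Q)\Phi_0$ we get
\begin{equation}\label{disc}
{\cal R}=\eps^5b\,tD\Phi_1+\eps^6\Bigl[B+\tfrac12t^2\bigl(\kappa D\Phi_0+b^2f''(Q)\Phi_1^2\bigr)\Bigr]+O_\cF(\eps^7).
\end{equation}
Here $B$ does not depend on $t$. It is the sum of $DZ+\frac16y^3f'''(Q)\Phi_0^3$ and compactly supported radial multiples of $\Phi_0$ and $\Phi_0^2$. Lemma \ref{obstr} applies to the displayed terms, and (\ref{alpha}) yields
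\begin{align}
\label{r1}\ell_1({\cal R})&=\eps^5\,b(1-\alpha y)+O(\eps^7),\\
\label{r2}\ell_2({\cal R})&=\tfrac12\eps^6\bigl[\kappa(1+\alpha y)-\alpha b^2\bigr]+O(\eps^7).
\end{align}

\noindent{\it Step 2: Lyapunov--Schmidt reduction.} For $F\in\cF_*$, the non-radiative wave $u=U+\cG F$ solves $\Box u=\tilde f(u)$ if and only if
\begin{equation}\label{fp}
TF={\cal R}+{\cal M}(F),\qquad{\cal M}(F):=\tilde f(U+\cG F)-\tilde f(U)-V\cG F .
\end{equation}
In $\Gamma$, for all $z\in\R$,
$$|\tilde f'(U+z)-V|\le C\bigl(\eps^2(1+r)^{-1}+|z|\bigr)\bigl((1+r)^{-1}+|z|\bigr)^3 .$$
So $\cal M$ has Lipschitz constant $O(\eps^2)$ on the ball $\|F\|_\cF\le\eps^2$, and ${\cal M}(0)=0$.

Let $T^\dagger$ be a bounded operator in $\cF_*$ such that $TT^\dagger$ is a projection onto $T\cF_*$. By the contraction principle, the equation $F=T^\dagger({\cal R}+{\cal M}(F))$ has a solution $F=O(\eps^5)$, continuous in $(y,b)$. For this solution ${\cal M}(F)=O(\eps^7)$. It satisfies (\ref{fp}) as soon as $\ell_1$ and $\ell_2$ vanish on ${\cal R}+{\cal M}(F)$.
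\smallskip

\noindent{\it Step 3: reduced equations.} By (\ref{r1}) and (\ref{r2}), the last two conditions read
$$b(1-\alpha y)+O(\eps^2)=0,\qquad\bigl(y+\tfrac12\alpha y^2\bigr)(1+\alpha y)-\alpha b^2+O(\eps)=0,$$
with continuous remainders. Without the remainders, the system has the solution
$$y=\frac1\alpha,\qquad b=\frac{\sqrt3}\alpha ,$$
at which its Jacobian equals $2\alpha^2b^2=6$. Take a small closed disc around this point. It contains no other solution and no point with $b=0$. By stability of the Brouwer degree, the full system has a solution in the disc for all small $\eps$.

The corresponding $u$ is a non-radiative solution, and $u_t(\cdot,0)=\eps^3b\Phi_1+O(\eps^5)\ne0$ in $L_2$. A solitary wave satisfies $u_t=-c\cdot\nabla u$. For our $u$ the left hand side is even in $x$ and the right hand side is odd, so both would vanish. Hence $u$ is not a solitary wave. \ $\square$

\section{Degenerate steady states and Emden--Fowler oscillations}
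\subsection{Emden--Fowler variables}
Let $k\in C_0^\infty(\R)$. The classical substitution $s=-\log r$, $Q=e^{s/2}v(s)$ turns the radial equation $-\Delta Q=f_k(Q)$ into\footnote{For its use in constructing towers of bubbles for nearly critical powers, see \cite{GJP}.}
\begin{equation}\label{ef}
v''-\tfrac14v+\bigl(1+k(\sigma)\bigr)v^5=0,\qquad\sigma:=\log|Q|=\tfrac s2+\log|v| .
\end{equation}
The energy $E:=\frac12v'^2-\frac18v^2+\frac16v^6$ satisfies
\begin{equation}\label{dE}
E'=-k(\sigma)v^5v',\qquad v'^2-vv''=2E+\bigl(\tfrac23+k(\sigma)\bigr)v^6 .
\end{equation}

For $k=0$ we have the solution $w(s)=(3/4)^{1/4}(\cosh s)^{-1/2}$ of zero energy. It corresponds to the ground state $Q=3^{1/4}(1+r^2)^{-1/2}$. For each $E>0$ we have a sign-changing periodic solution $p_E$ of energy $E$, which we normalize to have a maximum at $s=0$. As $E\to0$, $p_E\to w$ locally with all derivatives. As $E\to\infty$, the mean value of $p_E^4$ tends to infinity, as the rescaling $p_E=E^{1/6}\tilde p(E^{1/3}s)$ shows.

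If ${\rm supp}\,k\subset(-\infty,d\,]$, then $|k(\sigma)v^5|\le\sup|k|\,e^{5d-5s/2}$. Since $v'^2\le2E+C$, it follows from (\ref{dE}) that each solution is bounded as $s\to+\infty$, and that $E$ converges exponentially to a limit $E_\infty$. Together with continuous dependence on finite intervals, the same bound gives:
\begin{enumerate}
\item[($*$)] Let $k_n\to k$ locally uniformly, where the $k_n$ are uniformly bounded and their supports have a common upper bound. If the Cauchy data of solutions $v_n$ at a point $s_0$ converge to those of $v$, then $v_n\to v$ locally in $C^2$, and $E_n\to E$ uniformly on $[s_0,\infty)$.
\end{enumerate}
Denote by $v_k$ the solution that equals $w$ for all sufficiently negative $s$, and by $E_\infty(k)$ its limit energy.

Finally, put
$$q:=r^2f_k'(Q)=\bigl(5+5k(\sigma)+k'(\sigma)\bigr)v^4,\qquad H:=-\frac{d^2}{ds^2}-q\quad{\rm in}\ L_2(\R).$$
For a steady state, $q$ decays exponentially at both ends. The substitution $\psi=r^{1/2}\varphi$ shows that {\it $l$ is exceptional if and only if $-(l+\frac12)^2$ is an eigenvalue of $H$}.

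\subsection{Control of the energy}
We shall change $E_\infty$ by a large amount through many small modifications of $k$, each supported far to the right of the previous ones. A {\it path} is a family $k^\tau$, $0\le\tau\le1$, that is continuous in $C^\infty$ and supported in a fixed compact set.

\begin{lemma}\label{steer}
Let $k^\tau$ be a path with $e(\tau):=E_\infty(k^\tau)>0$. Let $z(\tau)>0$ be continuous with $z(0)=e(0)$. For any $\delta,\eta>0$ and $d\in\R$ there is a path $m^\tau$, supported in $(d,\infty)$, such that
$$m^0=0,\qquad\|m^\tau\|_N<\delta,\qquad|E_\infty(k^\tau+m^\tau)-z(\tau)|<\eta .$$
\end{lemma}
{\bf Proof}

\noindent{\it Step 1: model problem.} Fix $E>0$ and let $\sigma=s/2+\log|p_E|$. By (\ref{dE}), $\sigma''<0$ between consecutive zeros of $p_E$. So $\sigma$ has exactly one critical point in each such interval, a nondegenerate maximum. The maximal values form an increasing arithmetic progression. At these points $p_E'=-p_E/2$, and hence $-p_E^5p_E'>0$.

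Let $\sigma_0$ be one of the maximal values. Take a smooth $\beta$ with $0\le\beta\le1$, supported in $|\sigma-\sigma_0|<2a$ and equal to 1 for $|\sigma-\sigma_0|<a$. Consider
\begin{equation}\label{kick}
-\int\beta(\sigma)p_E^5p_E'\,ds .
\end{equation}
For small $a$, the interval with maximum $\sigma_0$ contributes at least $c\sqrt a$. Earlier intervals contribute nothing. On later intervals $\sigma$ crosses ${\rm supp}\,\beta$ with $|\sigma'|$ bounded below, and there $|p_E^5p_E'|\le Ce^{-3s}|\sigma'|$. Their total contribution is $O(a)$. So (\ref{kick}) is positive for small $a$.

Let $J\subset(0,\infty)$ be a compact interval containing all values of $e$ and $z$ in its interior. By continuity and a partition of unity in $E$, there is a continuous family $\beta_E$, $E\in J$, supported in a fixed compact set, for which (\ref{kick}) is positive. Let $v$ solve (\ref{ef}) with $k=\theta\beta_E$ and coincide with $p_E$ for very negative $s$. Its limit energy is
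$$E+\theta I(E,\theta),\qquad I(E,\theta):=-\int\beta_E(\sigma)v^5v'\,ds .$$
By dominated convergence $I$ is continuous. Hence $0<c\le I\le C$ for $E\in J$ and small $|\theta|$.
\smallskip

\noindent{\it Step 2: one modification.} Let $v=v_{k^\tau}$. The vector $(v,-v')$ never vanishes, so its polar angle can be chosen continuous in $(s,\tau)$. By (\ref{dE}), for large $s$ this angle increases at a rate bounded below. For large $n$, the point $s_n(\tau)$ at which it reaches $2\pi n$ is thus continuous in $\tau$. It is a positive maximum of $v$, and $v(s_n+\cdot)\to p_{e(\tau)}$ locally in $C^2$, uniformly in $\tau$.

Put $\theta(\tau)=\vartheta\,(z(\tau)-e(\tau))$. Here $\vartheta>0$ is so small, depending only on $J$ and $\delta$, that the above bounds on $I$ hold, $\vartheta C<1$, and $\|\theta\beta_E\|_N<\delta$. Add to $k^\tau$ the function
$$\theta(\tau)\,\beta_{e(\tau)}\bigl(\cdot-s_n(\tau)/2\bigr).$$
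For large $n$ its support lies to the right of $d$ and of all previous supports. As $v$ is bounded, the solution is unchanged for $s\le s_n-S$, with $S$ independent of $n$. Shift $s$ by $s_n$ and apply ($*$). The new limit energy is
$$e+\vartheta\,(z-e)\,I(e,\theta)+o(1),\qquad n\to\infty,$$
uniformly in $\tau$. Nothing changes at $\tau=0$.
\smallskip

\noindent{\it Step 3: iteration.} Up to an arbitrarily small error, the new energy lies between $e$ and $z$, and $|e-z|$ is reduced by the factor $1-c\vartheta$ or better. Repeat Step 2 finitely many times, with errors so small that the energies stay in $J$. This gives the accuracy $\eta$. The modifications have disjoint supports, so their sum has norm less than $\delta$. \ $\square$

\subsection{Proving Theorem \ref{main}}
By Lemma \ref{branch}, each admissible $k$ is a limit of interior points of the set of nonlinearities with the required property. It is therefore enough to show that admissible $k$ are dense in $\cK^N$.

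Fix $k^\circ\in C_0^\infty(\R)$ and $0<\delta<1/10$. Dilations preserve admissibility and translate $k$. So it suffices to find an admissible $k$ within $2\delta$ of some translate of $k^\circ$.
\smallskip

\noindent{\it Step 1: small positive energy.} The function $s/2+\log w$ is strictly increasing. Take a nonzero smooth $\beta\ge0$, compactly supported in the set of its values for $s>0$, where $w'<0$. For $k=\theta\beta$ and $\theta\to+0$, (\ref{dE}) gives
$$\sup|E|=O(\theta),\qquad E_\infty=\theta(I_0+o(1)),\quad I_0>0 .$$
Hence $v^4\le3/4+o(1)$ and $q\le15/4+o(1)$.

Fix a small $\theta$, add $k^\circ(\cdot+M)$ to $k$, and let $M\to+\infty$. The solution $v=v_k$ satisfies
$$v(s)=3^{1/4}e^{s/2}-2\int_{-\infty}^s\sinh\frac{s-s'}2\,\bigl(1+k(\sigma(s'))\bigr)v^5(s')\,ds' .$$
This equation gives $|v|\le Ce^{s/2}$ on a half-line $s\le s_0$, with $C$ and $s_0$ independent of $M$. By dominated convergence, the Cauchy data at $s_0$ converge, so ($*$) applies. Wherever $\sigma$ lies in the support of $k^\circ(\cdot+M)$, we have
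$$|v|\le C\min\bigl(e^{s/2},e^{-M-s/2}\bigr)\le Ce^{-M/2}.$$
We thus obtain a $k$ within $\delta$ of a translate of $k^\circ$, for which $q<4$ everywhere and $E_0:=E_\infty(k)$ is positive. We may take $E_0$ as small as we like in terms of $\delta$ and $N$.
\smallskip

\noindent{\it Step 2: raising and lowering the energy.} Choose $E_1$ such that the mean value of $p_E^4$ exceeds 2 for $E$ near $E_1$. Apply Lemma \ref{steer} to the constant path $k$, with $z(\tau)=E_0+\tau(E_1-E_0)$ and small $\eta$. Here and below, new supports are placed to the right of the old ones.

At $\tau=1$, the function $q$ is close to a translate of $5p_E^4$ on arbitrarily long intervals, and this periodic function has mean greater than 10. A slowly varying cutoff $\psi_1\in C_0^\infty(\R)$ then satisfies
\begin{equation}\label{neg}
\int(\psi_1'^2-q\psi_1^2)\,ds<-\frac{25}4\int\psi_1^2\,ds .
\end{equation}
Apply Lemma \ref{steer} again with $z\equiv E_0$, taking $d$ so large that $q$ is unchanged on ${\rm supp}\,\psi_1$. We get a path whose limit energies $e(\tau)$ lie in $(E_0/2,2E_0)$. At $\tau=0$ we still have $q<4$, and at $\tau=1$ we have (\ref{neg}).
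\smallskip

\noindent{\it Step 3: regularity at the origin.} Let $s_n=s_n(\tau)$ be as in the proof of Lemma \ref{steer}, with $n$ large. Take a smooth $\chi$ equal to 0 on $(-\infty,1/3]$ and to 1 on $[2/3,\infty)$. Replace $v$ by
$$\tilde v(s):=\bigl(1-\chi(s-s_n)\bigr)v(s)+\chi(s-s_n)\,w(s-s_n).$$
On $[s_n,s_n+1]$ the function $v$ solves (\ref{ef}) with $k=0$. So for small $E_0$ and large $n$, the function $\tilde v(s_n+\cdot)$ is as close to $w$ in $C^{N+2}[0,1]$ as we wish. Hence $\tilde\sigma=s/2+\log|\tilde v|$ has positive derivative on $[s_n,\infty)$. For $s\le s_n$ we have $\tilde\sigma(s)\le\tilde\sigma(s_n)+o(1)$, which is less than $\tilde\sigma(s_n+1/3)$.

We can therefore add to $k^\tau$ one more term, defined on $\tilde\sigma([s_n+1/3,s_n+2/3])$ by
$$k(\tilde\sigma(s))=\frac{\tilde v/4-\tilde v''}{\tilde v^5}-1 .$$
Extended by zero, this term is smooth, has norm less than $\delta$, and does not affect the solution for $s\le s_n$. Now $\tilde v$ solves (\ref{ef}) on the whole line. The function $Q=e^{s/2}\tilde v$ coincides with a rescaled ground state both for small and for large $r$. It is a steady state satisfying (C).

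The maxima of $\sigma$ for $p_e$ increase strictly, and $v(s_n+\cdot)$ is close to $p_e$. So the maximum of $|Q|$ on its second nodal interval, counted from $r=0$, exceeds all later ones. This gives:
\begin{enumerate}
\item[(D)] $|Q|$ has a nondegenerate local maximum at some $r_*>0$, and $Q'\ne0$ at all other points where $|Q|=|Q(r_*)|$.
\end{enumerate}

The potential $q$ depends continuously on $\tau$ in the uniform norm. At $\tau=0$ we have $q<5$, so $H\ge-5$. At $\tau=1$ the bottom of the spectrum of $H$ is below $-25/4$, by (\ref{neg}). Hence for some $\tau$ the lowest eigenvalue $\lambda$ of $H$ equals $-25/4$. Fix this $\tau$. Then $l=2$ is exceptional with $\varphi>0$, and no $l\ge3$ is exceptional.
\smallskip

\noindent{\it Step 4: condition (A).} Suppose that $-1/4$ is also an eigenvalue of $H$. Both eigenvalues are simple and isolated. Under the perturbations of section 2.2, their derivatives are nonzero multiples of the two functionals of Lemma \ref{core}. For a suitable family $Q+\mu_1\zeta_1+\mu_2\zeta_2$, these eigenvalues are thus local coordinates in the plane of $(\mu_1,\mu_2)$. An arbitrarily small perturbation then moves the upper eigenvalue off $-1/4$ and keeps $\lambda=-25/4$. Now (A), (C) and (D) hold.
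\smallskip

\noindent{\it Step 5: condition (B).} Suppose that (B) fails. Let $f^\mu$ be a family from section 2.2 with $\partial_\mu\lambda\ne0$. Put $u_*=|Q(r_*)|$. Take $\gamma\in C_0^\infty(\R)$ such that $\gamma''$ is nonnegative and not identically zero on $(-\infty,0]$. For small $a>0$, let $g_a$ be the odd function given for $u>0$ by
$$g_a(u)=a^{3/2}\,\gamma\bigl((u-u_*)/a\bigr).$$

The state $Q$ extends to a smooth family of steady states $Q_{\mu,\nu}$ of $f^\mu+\nu g_a$. To see this, match at a fixed radius the solutions regular at the origin, parametrized by $Q(0)$, with the solutions equal to a rescaled ground state for large $r$. The Jacobian of the matching conditions is the Wronskian of the regular and the decaying solutions of $L_0e=0$. It is nonzero by (A).

Let $\lambda(\mu,\nu)$ be the lowest eigenvalue of $H$ and $\psi=r^{1/2}\varphi$ its positive normalized eigenfunction. Denote by $\Lambda(\mu,\nu)$ the integral in (B), formed with $f^\mu+\nu g_a$, $Q_{\mu,\nu}$ and this $\varphi$. We compute derivatives at $\mu=\nu=0$ as $a\to0$.

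We have $g_a\to0$ in $C^1$, and $\partial_\nu Q$ is the bounded decaying solution of $L\,\partial_\nu Q=g_a(Q)$. Hence $(1+r)\partial_\nu Q\to0$ and $\partial_\nu q\to0$ uniformly. It follows that $\partial_\nu\lambda\to0$ and $\partial_\nu\psi\to0$ in $H^1(\R)$. Therefore
$$\partial_\nu\Lambda=\int g_a''(Q)\varphi^3r^2dr+o(1).$$
By (D), the contribution to this integral from outside a neighborhood of $r_*$ is $O(a^{1/2})$. Near $r_*$ substitute $r=r_*+a^{1/2}\rho$. We get
$$|\partial_\nu\Lambda|\ \longrightarrow\ \varphi^3(r_*)\,r_*^2\int_\R\gamma''\bigl(-\tfrac12|Q''(r_*)|\rho^2\bigr)\,d\rho\ >\ 0 .$$

The equation $\lambda=-25/4$ defines a curve $\mu=\mu(\nu)$, and $\mu'(0)\to0$ as $a\to0$. For a fixed small $a$, the derivative of $\Lambda$ along this curve is thus nonzero. So (B) holds at the points of the curve with small $\nu\ne0$, while (A) and (C) persist.

The modifications in Steps 1--3 have disjoint supports and norms less than $\delta$. Those in Steps 4 and 5 are arbitrarily small. We have found an admissible $k$ within $2\delta$ of a translate of $k^\circ$. \ $\square$

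\subsection{Comments}
\begin{itemize}
\item For $k=0$ there are no admissible pairs. Dilation invariance makes $\frac12Q+rQ'$ a radial zero mode of every nonzero steady state, so (A) fails. Our method gives no counterexample for the pure power. It does show that a proof of rigidity for $k=0$ and data of arbitrary size cannot be stable under small perturbations in $\cK^N$.

\item We have no bound on the energy of our solutions as $k\to0$, since the number of oscillations used in Lemma \ref{steer} grows as $\delta$ decreases. We do not know whether such solutions exist with bounded energy.

\item Condition (\ref{nr}) refers to a single cone. Theorems \ref{defoc} and \ref{main} say nothing about solutions that are non-radiative for every position of the vertex, and they do not contradict soliton resolution.
\end{itemize}

\bigskip
\noindent{\bf MSC:} 35L71, 35B32, 35B40, 35J61

\bigskip
\noindent{\bf Key words:} energy-critical wave equation, non-radiative solutions, channels of energy, zero modes, Emden--Fowler equation.

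\end{document}
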